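\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Budget-Feasible Procurement in Finite Markets:\\
The Guarantee $1-1/e$ Is Unattainable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
What fraction of the optimal value can a buyer with a fixed budget secure from
sellers of divisible services whose costs are private? In the large-market
limit the answer is $1-1/e$. In general it was known to lie between $1/2$ and
$1-1/e$ for linear values. We show that both bounds are strict. No truthful
mechanism guarantees $1-1/e$ in all finite markets, even if it randomizes and
meets the budget only on average. A deterministic auction guarantees
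$3/(8\ln2)>0.541$, also for concave values, where the previous guarantee was
about $0.134$. When the optimum is worth at least $k$ times any single seller,
the optimal guarantee is $1-1/e-\Theta(1/k)$.

\medskip
\noindent\textsc{JEL Classification:} D44, D47, D82.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A platform that hires workers, or an agency that rents land for conservation,
often starts from a fixed appropriation. It knows what each service is worth
but has no reliable distribution over the sellers' costs. Every dollar of
information rent is then a dollar that buys nothing. Singer (2010) proposed to
judge a truthful mechanism in this setting by the fraction it guarantees of the
value that an informed buyer could purchase with the same budget.

Anari, Goel and Nikzad (2014) showed that the optimal fraction tends to $1-1/e$
as sellers become negligible. With large indivisible sellers it is lower,
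because a few whole purchases must fit within the budget. Divisibility removes
this obstacle. For divisible sellers, each of whom is affordable on her own,
$1-1/e$ has remained the best known upper bound, and the best known mechanism
guarantees $1/2$. Is the large-market guarantee available in every market once
services can be divided?

We prove that it is not (Theorem \ref{thm:main}). The impossibility holds for
linear values and for all randomized mechanisms that are truthful and budget
feasible in expectation. It holds even if the informed buyer must purchase
whole services. In a market whose optimum is worth $k$ sellers, every mechanism
falls short of $1-1/e$ by more than $0.074/k$ once $k$ is large.

The source of the loss is statistical. We construct a family of cost
distributions that are hard to tell apart. A mechanism with the guarantee
$1-1/e$ would provide a nonnegative and asymptotically unbiased estimator of a
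quadratic function of the parameter of this family. The minimum of that
function is too small, relative to the information in the bids, for such an
estimator to exist.

We then show that $1/2$ is not the answer either. Our auction cuts each service
into slices and prices each slice at a share of its value to the buyer. It
guarantees more than $0.541$ for all separable concave values (Theorem
\ref{thm:auction}). A variant loses less than $0.246/k$ relative to $1-1/e$,
which determines the order of the finite-market loss (Corollary
\ref{cor:rate}). We do not determine the exact optimal guarantee or the exact
coefficient of $1/k$.

\subsection{Related Literature}

The closest work studies divisible sellers without a large-market assumption.
Klumper and Sch\"afer (2022) obtain the guarantee $2/(3+\sqrt5)\approx0.382$
for linear values and ask whether the gap to the impossibility bound can be
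narrowed or closed. Amanatidis et al.\ (2023) obtain $1/2$ for linear values
and $1/(4+2\sqrt3)\approx0.134$ for separable concave values. In both cases
they record $1-1/e$ as the best impossibility bound. We improve on all three
numbers. These papers report reciprocals. In their convention, the optimal
approximation ratio is strictly above $e/(e-1)$ and below $1.849$.

For indivisible sellers with additive values, Chen, Gravin and Lu (2011) and
Gravin et al.\ (2020) show that $1/2$ is optimal among lotteries over
deterministic, truthful and budget-feasible mechanisms. Their impossibility
uses the budget in every realization and does not apply to divisible sellers.
Our family of distributions extends the hard distribution of Anari, Goel and
Nikzad (2014). We compare nearby members of the family by the local asymptotic
method of Le Cam (1986).

Our auction combines two existing ideas. The first is a random price with a
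hyperbolic density. For linear values it gives the logarithmic allocation rule
of Anari, Goel and Nikzad (2014), and it appears in the smoothness arguments of
Syrgkanis and Tardos (2013). Bergemann, Heumann and Morris (2025, Proposition
5) use this density for the share of utility paid to one seller with an unknown
cost function, which is the form we need. The second idea is to maximize a
potential net of reported costs, so that payments are bounded by marginal
contributions to the potential. Anagnostides et al.\ (2026) use potentials to
obtain budget-feasible mechanisms for indivisible sellers.

\section{Model}

\subsection{Payoffs}

A \emph{market} consists of a budget $B>0$ and finitely many sellers. The buyer
obtains value $v_i(x_i)$ from a fraction $x_i\in[0,1]$ of the service of seller
$i$, and values add across sellers. Each $v_i$ is public, continuous,
nondecreasing and concave, with $v_i(0)=0<v_i(1)$. We write
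$V\triangleq\max_i v_i(1)$. A seller who is paid $p_i$ has profit $p_i-c_ix_i$.

\subsection{Private Information and Mechanism}

The cost $c_i\in[0,B]$ is private. The restriction $c_i\le B$ is standard, and
no positive guarantee is possible with unrestricted costs (see Amanatidis et
al., 2023).

A mechanism maps reported costs measurably to possibly random quantities and
payments, whose expectations we denote by $x_i(c)$ and $p_i(c)$. It is
\emph{feasible} if, for all reports of the others, truthful reporting maximizes
each seller's expected profit, this profit is nonnegative, and
\[
\sum_i p_i(c)\le B\qquad\text{for every profile }c.
\]
All these expectations are over the mechanism's own randomization. We denote
the buyer's expected value by $U(c)$.

\subsection{The Value Guarantee}

The informed buyer obtains
\[
W(c)\triangleq\max\Big\{\sum_i v_i(x_i):\ \sum_i c_ix_i\le B,\ x_i\in[0,1]\Big\}.
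\]
Let $W^I(c)\le W(c)$ be the same maximum over $x_i\in\{0,1\}$. For $k\ge1$, let
$\Gamma(k)$ be the supremum of the numbers $\gamma$ such that every market has
a feasible mechanism with
\[
U(c)\ge\gamma W(c)\qquad\text{whenever }W(c)\ge kV.
\]
The function $\Gamma$ is nondecreasing. Since $W\ge V$ always, $\Gamma(1)$ is
the optimal guarantee with no assumption on market size. Throughout,
$\rho\triangleq1-1/e$.

\section{The Linear Value Environment}

In this section $v_i(x)=v_ix$, and we describe a seller by her \emph{rate}
$r_i\triangleq c_i/v_i$. We first give a family of distributions under which
expected payments and quantities are tied by an exact identity. We then use the
whole family to bound the guarantee.

\subsection{A Family of Cost Distributions}

Fix $m\in(\rho,1)$. For $R>m$, consider the distribution function
\[
F_R(r)\triangleq\frac{R-m}{R-r},\qquad r\in[0,m].
\]
It has an atom of mass $(R-m)/R$ at zero and density $f_R(r)=(R-m)/(R-r)^2$ on
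$(0,m]$. A buyer to whom a unit of value is worth $R$ dollars is indifferent
among all posted rates in $[0,m]$.

\begin{lemma}[Payment Identity]\label{lem:identity}
Fix a feasible mechanism and the reports of all sellers but $i$. Let $u_i\ge0$
be the profit of seller $i$ when her rate is $m$. Then $p_i\ge u_i$ at all
rates in $[0,m]$, and if $r_i\sim F_R$,
\begin{equation}\label{eq:pay}
\E[p_i-u_i]=R\,\E[v_ix_i\ind\{r_i>0\}].
\end{equation}
If also $\rho R\le m$, then
\begin{equation}\label{eq:moments}
\begin{aligned}
\E[(\rho R-r_i)^+]&=R\Pr(r_i=0)=R-m,\\
\E[r_i\ind\{r_i<\rho R\}]&=(R-m)(e-2).
\end{aligned}
\end{equation}
\end{lemma}

A mechanism does not depend on $R$, so it satisfies \eqref{eq:pay} for all $R$
at once.

\subsection{The Limit of All Mechanisms}

Define
\[
\kappa^*\triangleq\frac{e}{2(e-1)^2}
\left(\frac{3e(e-2)^2}{e^3-1}-\frac{2e-5}{e^2}\right)=0.0742\ldots
\]

\begin{theorem}[Finite-Market Impossibility]\label{thm:main}
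Let $0<\kappa<\kappa^*$. For every sufficiently large $k$ there is a market
with linear values in which every feasible mechanism has a profile $c$ with
\[
W^I(c)\ge kV\qquad\text{and}\qquad
U(c)<\Big(1-\frac1e-\frac{\kappa}{k}\Big)W^I(c).
\]
In particular, $\Gamma(1)<1-1/e$.
\end{theorem}

The proof is in the Appendix, and we outline it here. Take $n$ sellers of unit
value with rates drawn from $F_R$, where $R=1+h/\sqrt n$. Suppose that a
mechanism achieves $U\ge\rho W-d$. Adding the slack in this inequality to the
slack in the mechanism's other constraints gives a nonnegative function $T$ of
the bids. By Lemma \ref{lem:identity}, its expectation has the same limit for
every such mechanism:
\[
\E[T]\longrightarrow\alpha h^2+\beta+d,
\]
where $\alpha$ and $\beta$ are explicit positive constants.

In the limit, the bids carry as much information about $h$ as one normal
observation $\widehat h$ with mean $h$ and variance $1/I$, where $I$ is the
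Fisher information. The only unbiased estimator of $\alpha h^2+\beta+d$ based
on $\widehat h$ is
\[
\alpha(\widehat h^2-1/I)+\beta+d.
\]
It is nonnegative only if $d\ge\alpha/I-\beta$, and this quantity tends to
$\kappa^*$ as $m\downarrow\rho$. To pass from $W$ to $W^I$, we add small
sellers who let the informed buyer use up the budget.

\section{The Concave Value Environment}\label{sec:concave}

We now construct mechanisms, and we allow all concave values. We describe a
class of auctions and then calibrate it twice, once for arbitrary markets and
once for markets with small sellers.

\subsection{Share Auctions}

Fix $\theta\in(0,1]$ and attach to each \emph{slice} $t\in[0,1]$ the share
\[
z(t)\triangleq\theta\big(1-e^{(t-1)/\theta}\big).
\]
The share falls from $\rho_\theta\triangleq\theta(1-e^{-1/\theta})$ to zero. A
\emph{plan} for seller $i$ is a measurable function $y_i:[0,1]\to[0,1]$. Its
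weighted value and its cost are
\[
G_i(y_i)\triangleq\int_0^1z(t)v_i(y_i(t))\,dt,\qquad
C_i(y_i)\triangleq\int_0^1c_iy_i(t)\,dt.
\]
The buyer carries out a plan by purchasing $x_i=\int_0^1y_i(t)\,dt$. This costs
the seller $C_i(y_i)$, and by concavity it is worth at least
$\int_0^1v_i(y_i(t))\,dt$.

A seller who is paid $s$ per unit of value earns
\[
\Pi_i(s)\triangleq\max_{y\in[0,1]}\{sv_i(y)-c_iy\}.
\]
Let $q_i(s)$ be the largest maximizer, which is nondecreasing in $s$. For a
\emph{scale} $R>0$, put
\[
y_i^R(t)\triangleq q_i(Rz(t)),\qquad G(R)\triangleq\sum_iG_i(y_i^R).
\]

\begin{lemma}[Value at a Given Scale]\label{lem:value}
For every $R>0$,
\[
\sum_i\int_0^1v_i(y_i^R(t))\,dt\ \ge\
\rho_\theta W(c)+\frac{G(R)}{\theta}-\frac BR.
\]
\end{lemma}

It remains to choose the scale from the bids without disturbing incentives. A
\emph{potential} is either a positive multiple of the logarithm, with
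$\ln0=-\infty$, or a concave and continuously differentiable function on
$[0,\infty)$ with positive derivative. The \emph{share auction} with potential
$\Psi$ solves the scalar equation
\begin{equation}\label{eq:scale}
R=\Psi'(G(R)),
\end{equation}
carries out the plans $y_i^R$, and pays
\[
p_i\triangleq\Psi(G(R))-\sum_{j\ne i}C_j(y_j^R)-\phi_i(c_{-i}).
\]
Here
\[
\phi_i(c_{-i})\triangleq\sup_{\tau\in[0,1],\,y_{-i}}
\Big\{\Psi\Big(G_i(\ind_{[0,\tau]})+\sum_{j\ne i}G_j(y_j)\Big)
-\sum_{j\ne i}C_j(y_j)-\tau B\Big\}.
\]
These are Groves (1973) payments. The term $\phi_i$ reflects that the buyer can
always obtain the first $\tau$ slices of a seller for $\tau B$. Let
$g(\tau)\triangleq\int_\tau^1z\big/\int_0^1z$ be the weight of the remaining
slices.

\begin{lemma}[Incentives and Payments]\label{lem:groves}
Equation \eqref{eq:scale} has a unique positive solution. The share auction is
truthful and leaves every seller a nonnegative profit. With $G=G(R)$ and
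$G_i=G_i(y_i^R)$,
\begin{equation}\label{eq:cap}
p_i\le\Psi(G)-\Psi\big(G-g(\tau)G_i\big)+\tau B
\qquad\text{for all }\tau\in[0,1].
\end{equation}
\end{lemma}

\subsection{Markets of Any Size}

With $\Psi(G)=\theta B\ln G$, the last two terms in Lemma \ref{lem:value}
cancel. A larger $\theta$ then raises the guarantee, but it also raises the
payments.

\begin{theorem}[A Guarantee above One Half]\label{thm:auction}
Let $\theta=1/\ln4$ and $\Psi(G)=\theta B\ln G$. The share auction is
deterministic and feasible, and at every profile
\[
U(c)\ge\frac{3}{8\ln2}\,W(c)>0.541\,W(c).
\]
\end{theorem}

The proof shows that each seller receives at most the fraction $G_i/G$ of the
budget. If this fraction is at most one half, $\tau=0$ in \eqref{eq:cap}
suffices. A larger seller may be indispensable, and her payment is limited
instead by the option of buying her first slices at the highest possible cost.

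\subsection{Markets with Small Sellers}

To approach $1-1/e$ we take $\theta=1$ and flatten the potential. We use the
harmonic numbers, familiar as the potential of equal sharing (Hart and
Mas-Colell, 1989), in their continuous form
\[
H(u)\triangleq\sum_{j\ge1}\Big(\frac1j-\frac1{j+u}\Big),\qquad u\ge0.
\]

\begin{proposition}[Additive Loss]\label{prop:additive}
Let $\theta=1$ and $\Psi(G)=B\,H(eG/V)$. The share auction is deterministic and
feasible, and at every profile
\[
U(c)\ge\Big(1-\frac1e\Big)W(c)-\frac{2}{3e}V.
\]
\end{proposition}

Since $2/(3e)<0.246$, this proposition and Theorem \ref{thm:main} give the rate
at which finite markets approach the limit.

\begin{corollary}[Rate of Convergence]\label{cor:rate}
For all sufficiently large $k$,
\[
\frac{0.074}{k}<1-\frac1e-\Gamma(k)<\frac{0.246}{k}.
\]
\end{corollary}

\section{Related Applications: Indivisible Services and Nonlinear Costs}

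Suppose that seller $i$ can supply only the quantities in a closed set
$Y_i\subseteq[0,1]$ that contains $0$ and $1$. Her value function is as before,
but need not be concave. Her private type is any continuous function
$c_i:Y_i\to\mathbb R_+$ with $c_i(0)=0$ and $c_i(1)\le B$. This covers
indivisible services, fixed costs, and finite menus of bundles ordered by
value.

Replace $c_iy$ by $c_i(y)$ in the definition of $W$ and in Section
\ref{sec:concave}, and restrict quantities to $Y_i$. The buyer now carries out
the plans by drawing $t$ uniformly and purchasing $y_i^R(t)$.

\begin{proposition}[General Costs]\label{prop:general}
The resulting auctions are truthful and individually rational in expectation,
and their payments never exceed $B$. Their expected values satisfy the bounds
of Theorem \ref{thm:auction} and Proposition \ref{prop:additive}.
\end{proposition}

Theorem \ref{thm:main} applies to indivisible sellers as well, because it
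allows lotteries and uses the benchmark $W^I$. Thus the optimal guarantee in
Singer's additive model also lies strictly between $1/2$ and $1-1/e$ when the
constraints are imposed in expectation.

\section{An Alternative Criterion}

The bound $1-1/e$ was originally proved by fixing one prior and averaging both
the value and the budget over it. The following observation, in the spirit of
the posted-price analysis of Balkanski and Hartline (2016), shows that this
method cannot give Theorem \ref{thm:main}.

\begin{proposition}[Averaging over a Known Prior]\label{prop:prior}
For every market and every joint prior over costs, there is a truthful and
individually rational mechanism with $\E[\sum_ip_i]=B$ and
$\E[U]\ge(1-1/e)\E[W]$.
\end{proposition}

A buyer who is judged on average can fix the scale in advance, and market size
then plays no role in the guarantee. The loss arises when the constraints must
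hold at every profile, so that the scale has to be inferred from the bids.

\section{Conclusion}

For divisible sellers with linear or concave values, the optimal guarantee is
at least $3/(8\ln2)$ and strictly below $1-1/e$. It approaches the large-market
value at rate $1/k$. The exact value of $\Gamma(1)$ remains open, and our
asymptotic argument gives no numerical bound on its distance from $1-1/e$. We
also do not know whether $\kappa^*$ is the exact coefficient of $1/k$.

\section{Appendix: Omitted Proofs}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
By the envelope formula (Myerson, 1981), for $r\in[0,m]$,
\[
p_i(r)-u_i=v_i\Big(rx_i(r)+\int_r^mx_i(s)\,ds\Big)\ge0.
\]
The expectation is $v_i\int_0^m\big(rf_R(r)+F_R(r)\big)x_i(r)\,dr$. Since
$rf_R+F_R=Rf_R$, this gives \eqref{eq:pay}. The identities \eqref{eq:moments}
follow from
\[
\int_0^{\rho R}\frac{dr}{R-r}=1,\qquad
\int_0^{\rho R}\frac{r\,dr}{(R-r)^2}=e-2.\qedhere
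\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $m\in(\rho,1)$, put $K=1-m$ and
\begin{gather*}
\sigma^2=K\Big(e-2-\frac1e\Big)-K^2(e-2)^2,\qquad I=\frac{1-K^3}{3K^2},\\
\alpha=\frac{(e-2)^2}{2K(e-1)^2},\qquad\beta=\frac{\sigma^2}{2K(e-1)^2}.
\end{gather*}
Since $\int_0^\rho r^2(1-r)^{-2}dr=e-2-1/e$, the number $\sigma^2$ is the
variance of $r\ind\{r<\rho\}$ under $F_1$. As $m\downarrow\rho$, we have
$\alpha/I-\beta\to\kappa^*$ and $F_1(\rho)=eK\to1$. We can therefore fix $m$,
$\omega\in(0,F_1(\rho))$ and $d$ such that
\begin{equation}\label{eq:d}
\kappa/\omega<d<\alpha/I-\beta.
\end{equation}

Let $n=\lceil k/\omega\rceil$. The market has $n$ \emph{large} sellers of value
$1$, and $n$ \emph{small} sellers of value $n^{-3/4}$. Thus $V=1$, and the
small sellers have total value $n^{1/4}$. The budget is $B=nK(e-2)$, so all
rates in $[0,m]$ are admissible for large $n$. Suppose that, along a sequence
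$k\to\infty$, there are feasible mechanisms with
\begin{equation}\label{eq:suppose}
U\ge(\rho-\kappa/k)W^I\qquad\text{whenever }W^I\ge k.
\end{equation}

For fixed $h\in\mathbb R$, let $R=1+h/\sqrt n$. For large $n$ we have
$\rho R<m<R$. Under the law $P_h$, with expectation $\E_h$, rates are
independent, with distribution $F_R$ for large sellers and $F_1$ for small
sellers. Constants below may depend on $h$, $m$ and $\omega$. Call an event
\emph{overwhelming} if, for every fixed $h$ and $j$, its complement has
$P_h$-probability $O(n^{-j})$.

\medskip\noindent\textbf{(Step 1: The benchmark)}
By linear programming duality, $W=\min_{\lambda\ge0}\Lambda(\lambda)$, where
\[
\Lambda(\lambda)=\lambda B+\sum_iv_i(1-\lambda r_i)^+.
\]
This function is convex, with right derivative
$\Lambda'(\lambda)=B-\sum_iv_ir_i\ind\{\lambda r_i<1\}$. Put
$\lambda_0=1/(\rho R)$, $\Delta=-\Lambda'(\lambda_0)$ and
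\[
D=\rho R\big(\Lambda(\lambda_0)-W\big)
=B+\sum_iv_i(\rho R-r_i)^+-\rho RW.
\]
We show that
\begin{equation}\label{eq:D}
\E_h[D]\longrightarrow\alpha h^2+\beta.
\end{equation}

The small sellers contribute between $0$ and $n^{1/4}$ to $\Delta$. By
\eqref{eq:moments}, the rest of $\Delta$ has mean $\sqrt n\,h(e-2)$, and its
variance is $n(\sigma^2+o(1))$. Hence
\begin{equation}\label{eq:Delta}
\E_h[\Delta^2]/n\longrightarrow(e-2)^2h^2+\sigma^2.
\end{equation}
By Hoeffding's inequality, the event $|\Delta|\le n^{0.53}$ is overwhelming.

Consider the window $|\lambda-\lambda_0|\le n^{-0.45}$, and let
$J=\rho^3f_1(\rho)=\rho^3e^2K$. For $\lambda$ in the window, the contribution
of the large sellers to $\Lambda'(\lambda)-\Lambda'(\lambda_0)$ is a sum of $n$
independent terms. Each has absolute value at most one and is nonzero with
probability $O(n^{-0.45})$. The sum therefore has variance $O(n^{0.55})$, and
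its mean is
\[
n\int_{1/\lambda}^{1/\lambda_0}rf_R(r)\,dr=nJ(\lambda-\lambda_0)+O(n^{0.1}).
\]
By Bernstein's inequality, it deviates from its mean by more than $n^{0.3}$
with probability $\exp(-\Omega(n^{0.05}))$. We apply this on a grid of $O(n)$
points with mesh at most $1/n$, and use monotonicity in $\lambda$ between grid
points. The small sellers add at most $n^{1/4}$. Thus, on an overwhelming event
and uniformly in the window,
\[
\Lambda'(\lambda)=-\Delta+nJ(\lambda-\lambda_0)+O(n^{0.3}).
\]

If also $|\Delta|\le n^{0.53}$, the derivative is negative at the left end of
the window and positive at the right end. All minimizers of $\Lambda$ then lie
in the window, as does $\lambda_0+\Delta/(nJ)$. Integrating and minimizing
gives
\[
\Lambda(\lambda_0)-W=\frac{\Delta^2}{2nJ}+O(n^{-0.15}).
\]
At all profiles, both $D$ and $\Delta^2/n$ are $O(n)$, so the exceptional event
does not affect the limits of their expectations. Since
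$\rho/(2J)=1/(2K(e-1)^2)$, equation \eqref{eq:Delta} implies \eqref{eq:D}.

\medskip\noindent\textbf{(Step 2: Typical profiles)}
The likelihood of the rate of a large seller is $(R-m)/R$ at zero and $f_R(r)$
elsewhere. The first three derivatives of its logarithm in $R$ are bounded near
$R=1$, uniformly in $r\in[0,m]$. Let $\ell_1(r)$ and $\ell_2(r)$ be the first
two at $R=1$. Then $\ell_2(0)=1-K^{-2}$ and $\ell_2(r)=2(1-r)^{-2}-K^{-2}$ for
$r>0$. The mean of $\ell_2$ under $F_1$ is thus
\[
K+\tfrac23K(K^{-3}-1)-K^{-2}=-I.
\]
Summing over the large sellers, define
\[
Z=n^{-1/2}\sum_i\ell_1(r_i),\qquad Q=n^{-1}\sum_i\ell_2(r_i).
\]
Let $\mathcal G$ be the set of profiles with rates in $[0,m]$ at which
\[
|Q+I|\le n^{-1/4},\qquad W^I\ge k,\qquad W-W^I\le n^{-1/9}.
\]
This set does not depend on $h$. We check that each condition is overwhelming.

The first follows from Hoeffding's inequality, since $\E_h[Q]=-I+O(n^{-1/2})$.
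For the second, fix $\bar r\in(0,\rho)$ with $F_1(\bar r)>\omega$. By the same
inequality, it is overwhelming that the large sellers with rates at most
$\bar r$ number at least $\omega n\ge k$ and cost at most $B$ in total.

For the third, take a minimizer $\lambda^*$ of $\Lambda$. By Step 1, it is
overwhelming that $r^*=1/\lambda^*=\rho+O(n^{-0.45})$. There is an optimal
purchase that uses no seller with rate above $r^*$ and at most one seller
fractionally, whose rate is $r^*$. Dropping her frees an amount $b\le1$ and
loses value $b/r^*$. It is overwhelming that $\Omega(n^{7/8})$ small sellers
have rates in $[\rho+n^{-1/8},\rho+2n^{-1/8}]$. They are unused, and their
total cost exceeds one. Buying them one at a time spends all but at most
$n^{-3/4}$ of $b$. Hence
\[
W-W^I\le\frac b{r^*}-\frac{b-n^{-3/4}}{\rho+2n^{-1/8}}=O(n^{-1/8}),
\]
which is below $n^{-1/9}$ for large $n$.

Finally, $W^I\le n+n^{1/4}$ and $n/k\to1/\omega$. By \eqref{eq:d} and
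\eqref{eq:suppose}, for large $n$,
\begin{equation}\label{eq:add}
U\ge\rho W-d\qquad\text{on }\mathcal G.
\end{equation}

\medskip\noindent\textbf{(Step 3: A nonnegative estimator)}
With $u_i=u_i(c_{-i})$ as in Lemma \ref{lem:identity}, define
\begin{gather*}
X_+=\sum_iv_ix_i\ind\{r_i>0\},\qquad X_0=\sum_iv_i\ind\{r_i=0\},\\
S=B-\sum_i(p_i-u_i),\qquad A=X_++X_0-\rho W+d.
\end{gather*}
Feasibility and Lemma \ref{lem:identity} give $0\le S\le B$. We have
$|A|=O(n)$. Since $U\le X_++X_0$, inequality \eqref{eq:add} gives $A\ge0$ on
$\mathcal G$.

Apply Lemma \ref{lem:identity} to each seller, conditional on the rates of the
others. For the small sellers it holds with $1$ in place of $R$, which changes
the following sums by $O(|R-1|n^{1/4})=o(1)$. We obtain
\begin{align*}
\E_h[S]&=B-R\,\E_h[X_+]+o(1),\\
R\,\E_h[X_0]&=\E_h\Big[\sum_iv_i(\rho R-r_i)^+\Big]+o(1).
\end{align*}
Therefore $\E_h[S+RA]=\E_h[D]+Rd+o(1)$.

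Let $T=(S+A)\ind_{\mathcal G}$. This is a nonnegative function of the profile
that does not depend on $h$. The complement of $\mathcal G$ contributes $o(1)$
to $\E_h[S+RA]$. On $\mathcal G$, the quantity $S+RA$ lies between
$\min\{1,R\}T$ and $\max\{1,R\}T$. So \eqref{eq:D} implies
\begin{equation}\label{eq:T}
\E_h[T]\longrightarrow\alpha h^2+\beta+d\qquad\text{for every }h\in\mathbb R.
\end{equation}

\medskip\noindent\textbf{(Step 4: The normal limit)}
By Taylor's theorem, uniformly on $\mathcal G$,
\[
\ln\frac{dP_h}{dP_0}=hZ+\frac{h^2}2Q+O(n^{-1/2})=hZ-\frac{h^2I}2+o(1).
\]
Define nonnegative finite measures on $\mathbb R$ by
$\nu_n(\cdot)=\E_0[T\ind\{Z\in\cdot\}]$. Then \eqref{eq:T} gives
\begin{equation}\label{eq:laplace}
\int e^{hs}\,d\nu_n(s)\longrightarrow(\alpha h^2+\beta+d)\,e^{h^2I/2}
\qquad\text{for every }h\in\mathbb R.
\end{equation}

We use the continuity theorem of Curtiss (1942): if the moment generating
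functions of a sequence of distributions converge to a finite limit at every
real point, then the limit is the moment generating function of a distribution.
The masses of the $\nu_n$ tend to $\beta+d>0$, so we may normalize them. It
follows that the right side of \eqref{eq:laplace} is the transform of a
nonnegative measure.

Let $\varphi$ be the normal density with mean zero and variance $I$. We have
$\int e^{hs}\varphi(s)\,ds=e^{h^2I/2}$ and
$\int s^2e^{hs}\varphi(s)\,ds=(I+h^2I^2)e^{h^2I/2}$. So the right side of
\eqref{eq:laplace} is also the transform of the continuous signed density
\[
\Big(\alpha\,\frac{s^2-I}{I^2}+\beta+d\Big)\varphi(s).
\]
A signed measure with all exponential moments is determined by its transform.
This density is therefore nonnegative. At $s=0$ we get $d\ge\alpha/I-\beta$,
which contradicts \eqref{eq:d}.

For the last assertion, $W\ge W^I$ gives
$\Gamma(1)\le\Gamma(k)\le\rho-\kappa/k$ for large $k$.
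\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:value}]
Let $w_i(s)=v_i(q_i(s))$. The function $\Pi_i$ is convex and Lipschitz, it
vanishes at zero, and $w_i(s)$ is a subgradient at $s$. Hence
$\Pi_i(s)=\int_0^sw_i$. Since $-z'=1-z/\theta$,
\[
\int_0^1\Big(1-\frac{z(t)}\theta\Big)w_i(Rz(t))\,dt
=\int_0^{\rho_\theta}w_i(Rs)\,ds=\frac{\Pi_i(\rho_\theta R)}R.
\]
Evaluating each seller's objective at the informed buyer's purchase gives
$\sum_i\Pi_i(\rho_\theta R)\ge\rho_\theta RW-B$. Summing the identity over $i$
proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:groves}]
Each $w_i$ is bounded and nondecreasing, and it is positive for large
arguments. It has at most countably many discontinuities, and $z$ is strictly
decreasing. By dominated convergence, $G(R)$ is continuous on $(0,\infty)$. It
is also bounded, nondecreasing and eventually positive. Hence $R/\Psi'(G(R))$
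is continuous, ranges from $0$ to $\infty$, and is strictly increasing where
positive. (For the logarithm, set $1/\Psi'(0)=0$.) So \eqref{eq:scale} has a
unique positive solution.

For any plans $y$, concavity of $\Psi$ and \eqref{eq:scale} give
\[
\Psi\Big(\sum_jG_j(y_j)\Big)-\sum_jC_j(y_j)
\le\Psi(G)-RG+\sum_j\big(RG_j(y_j)-C_j(y_j)\big).
\]
The plans $y^R$ maximize the right side slice by slice, and they give equality.
They therefore maximize the left side.

Whatever seller $i$ reports, her profit is the left side, evaluated at the
selected plans with her true cost, minus $\phi_i(c_{-i})$. Truthful reporting
is thus optimal. Since $C_i(\ind_{[0,\tau]})\le\tau B$, the maximum of the left
side is at least $\phi_i$, so her profit is nonnegative. In particular
$\phi_i<\infty$, and $\tau=1$ shows that $\phi_i>-\infty$.

Finally, $G_i\le v_i(1)\int_0^1z$ implies
$G_i(\ind_{[0,\tau]})\ge(1-g(\tau))G_i$. Using $\tau$ and $y^R_{-i}$ in the
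supremum that defines $\phi_i$ gives \eqref{eq:cap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:auction}]
Equation \eqref{eq:scale} reads $RG=\theta B$. Lemma \ref{lem:value} then gives
$U\ge\rho_\theta W$, and $\rho_\theta=3\theta/4=3/(8\ln2)$.

For the budget it suffices to show that $p_i\le sB$, where $s=G_i/G\in[0,1]$.
By \eqref{eq:cap}, we need some $\tau$ with
\begin{equation}\label{eq:check}
1-g(\tau)s\ge4^{\tau-s}.
\end{equation}
Here
\[
g(\tau)=\frac{1-\tau-\theta(1-4^{\tau-1})}{1-3\theta/4},
\]
so $g(0)=1$, $g(1/8)<0.803$ and $g(1/4)<0.62$. For fixed $\tau$, the left side
of \eqref{eq:check} is affine in $s$ and the right side is convex. It is
therefore enough to check the endpoints of three intervals:
\[
\begin{array}{c|c|c|c}
\tau&\text{interval}&\text{left endpoint}&\text{right endpoint}\\ \hline
0&[0,0.5]&1=1&0.5=0.5\\
1/8&[0.5,0.6]&0.5985>0.5947&0.5182>0.5177\\
1/4&[0.6,1]&0.6280>0.6156&0.3800>0.3536
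\end{array}
\]
Each entry compares a lower bound on the left side of \eqref{eq:check} with an
upper bound on the right side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:additive}]
The function $H$ is increasing and concave, with $H(0)=0$ and
$H(u)-H(u-1)=1/u$ for $u\ge1$. Put $u=eG/V$ and $a_i=eG_i/V$. Since
$\int_0^1z=1/e$, we have $a_i\le\min\{1,u\}$. By \eqref{eq:cap} with $\tau=0$,
\[
p_i/B\le H(u)-H(u-a_i).
\]
The right side is convex in $a_i$ and vanishes at zero. If $u\ge1$, it is at
most $a_i(H(u)-H(u-1))=a_i/u$. If $0<u<1$, it is at most
$(a_i/u)H(u)\le a_i/u$. If $u=0$, it is zero. In all cases $\sum_ip_i\le B$.

By the trapezoid inequality for convex functions,
\[
H'(u)=\sum_{j\ge1}\frac1{(j+u)^2}\ge\frac1{u+1}+\frac1{2(u+1)^2}
\ge\frac1{u+2/3}.
\]
Equation \eqref{eq:scale} now gives $B/R\le G+2V/(3e)$, and Lemma
\ref{lem:value} completes the proof.
\end{proof}

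\begin{proof}[Proof of Proposition \ref{prop:general}]
Concavity of values and linearity of costs were used only to replace a plan by
its average. Under the lottery, the expected cost is $C_i(y_i)$ and the
expected value is $\int_0^1v_i(y_i(t))\,dt$. The largest maximizer $q_i(s)$
exists by compactness, and it is nondecreasing because $v_i$ is. We still have
$\Pi_i(0)=0$ and $C_i(\ind_{[0,\tau]})\le\tau B$. The four preceding proofs
therefore apply unchanged. The payments do not depend on the lottery, so the
budget holds in every realization.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prior}]
Take $\theta=1$. By dominated convergence, $\E[G(R)]$ is continuous, bounded,
nondecreasing and eventually positive. Fix $R$ with $R\,\E[G(R)]=B$. Let each
seller choose a plan and pay her $RG_i(y_i)$. The plan $y_i^R$ is optimal for
her and yields a nonnegative profit. Expected payments equal $B$, and taking
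expectations in Lemma \ref{lem:value} gives $\E[U]\ge\rho\,\E[W]$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Amanatidis, G., S. Klumper, E. Markakis, G. Sch\"afer and A. Tsikiridis (2023):
``Partial Allocations in Budget-Feasible Mechanism Design: Bridging Multiple
Levels of Service and Divisible Agents,'' arXiv:2307.07385, revised version.

Anagnostides, I., K. Bhawalkar, C. Liaw, A. Mehta, G. Velegkas and W. Zheng
(2026): ``From Compensation Design to Budget-Feasible Mechanisms: A Constant
Approximation for Subadditive Valuations,'' arXiv:2608.04337.

Anari, N., G. Goel and A. Nikzad (2014): ``Mechanism Design for Crowdsourcing:
An Optimal $1-1/e$ Competitive Budget-Feasible Mechanism for Large Markets,''
\emph{FOCS}.

Balkanski, E. and J. Hartline (2016): ``Bayesian Budget Feasibility with Posted
Pricing,'' \emph{WWW}.

Bergemann, D., T. Heumann and S. Morris (2025): ``Procurement without Priors: A
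Simple Mechanism and its Notable Performance,'' arXiv:2512.09129.

Chen, N., N. Gravin and P. Lu (2011): ``On the Approximability of Budget
Feasible Mechanisms,'' \emph{SODA}.

Curtiss, J. H. (1942): ``A Note on the Theory of Moment Generating Functions,''
\emph{Annals of Mathematical Statistics}, 13, 430--433.

Gravin, N., Y. Jin, P. Lu and C. Zhang (2020): ``Optimal Budget-Feasible
Mechanisms for Additive Valuations,'' \emph{ACM Transactions on Economics and
Computation}, 8; arXiv:1902.04635.

Groves, T. (1973): ``Incentives in Teams,'' \emph{Econometrica}, 41, 617--631.

Hart, S. and A. Mas-Colell (1989): ``Potential, Value, and Consistency,''
\emph{Econometrica}, 57, 589--614.

Klumper, S. and G. Sch\"afer (2022): ``Budget Feasible Mechanisms for
Procurement Auctions with Divisible Agents,'' arXiv:2206.13124.

Le Cam, L. (1986): \emph{Asymptotic Methods in Statistical Decision Theory},
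Springer.

Myerson, R. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations
Research}, 6, 58--73.

Singer, Y. (2010): ``Budget Feasible Mechanisms,'' \emph{FOCS}.

Syrgkanis, V. and \'E. Tardos (2013): ``Composable and Efficient Mechanisms,''
\emph{STOC}.

\endgroup
\end{document}
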